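\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\supp}{\operatorname{supp}}
\def\k{\Bbbk}
\def\ot{\otimes}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\B{\mathfrak{B}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\pf{\begin{proof}}
\def\epf{\end{proof}}

\begin{document}

\title[A Tits alternative for pointed Hopf algebras]
{Generic pointed Hopf algebras without free subalgebras are of finite or affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
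We prove a Tits alternative for pointed Hopf algebras with generic infinitesimal braiding, over an arbitrary group and in any characteristic. Such a Hopf algebra contains a free right ideal of rank two and a noncommutative free subalgebra, unless it is a quantum group of finite or affine Cartan type, presented by quantum Serre and linking relations. Over an abelian group the second case is characterized by subexponential growth and, for domains, by the Ore condition. This extends to quantum affine algebras the characterization of quantum groups due to Andruskiewitsch and Schneider.
\end{abstract}

\maketitle

\section*{Introduction}

A basic problem on infinite-dimensional Hopf algebras is to recognize the quantized enveloping algebras by intrinsic properties. Its natural setting is the class of pointed Hopf algebras with generic infinitesimal braiding. This class contains $U_q(\mathfrak g)$, for $\mathfrak g$ a symmetrizable Kac--Moody algebra and $q$ not a root of unity, together with its Borel parts and its multiparameter versions.

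In finite type the problem was solved by Andruskiewitsch and Schneider \cite{AS2} for positive braidings, building on \cite{R}, and by Andruskiewitsch and Angiono \cite{AA} for generic ones. In characteristic zero, and for a finitely generated abelian group of group-likes, they showed that the domains of finite Gelfand--Kirillov dimension in this class are the quantum groups attached to finite Cartan matrices.

Quantum affine algebras are outside the scope of that theorem, since their growth is intermediate. On the other hand, growth does separate the finite and affine Kac--Moody algebras from the remaining ones \cite{K}. So one asks which generic pointed Hopf algebras have subexponential growth, or satisfy the Ore condition, or merely contain no free subalgebra. As far as we know this question was open. The closest results are the following:
\begin{itemize}
\item a Nichols algebra of diagonal type has finite Gelfand--Kirillov dimension exactly when its root system is finite \cite{AAH, AG2},
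\item a Noetherian Nichols algebra of diagonal type has a finite root system \cite{AHV},
\item two skew-primitive elements generate a free subalgebra under suitable conditions on their commutation scalars \cite{WZZ}.
\end{itemize}
Our main result, Theorem \ref{thm:main}, answers the question. Let $H$ be a pointed Hopf algebra with finite-dimensional generic infinitesimal braiding. Then there are $a,b\in H$ that generate a free subalgebra and are a basis of the right ideal $aH+bH$, or else the braiding is of finite or affine Cartan type and $H$ is generated by group-like and skew-primitive elements. We make no assumption on the group, on the semisimplicity of its action, on zero divisors or on the characteristic. We do not treat braidings with roots of unity on the diagonal, for which Lusztig's algebras of divided powers show that the conclusion fails.

Section 1 collects the tools. It includes a proof, by the Casimir argument of \cite{K, L}, of the Hilbert series and the presentation of Nichols algebras of generic Cartan type. These are well known for the usual quantum groups.

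Section 2 contains the proof of Theorem \ref{thm:main}. Proposition \ref{pro:ray} produces a free right ideal from the Hilbert series alone. It uses subquotients attached to a ray, of the kind introduced in \cite{GH, AAH}. To obtain generation in degree one we regard a quantum Serre element that does not vanish as a new vertex of the Dynkin diagram, as in \cite[Lemma 5.1]{AS2} and \cite[Prop. 2.1]{AG1}.

In Section 3 we lift the relations and deduce the characterizations by the rank condition, by growth and by the Ore condition, see Theorems \ref{thm:rank} and \ref{thm:growth}.

\section{Preliminaries}

\subsection{Conventions}
The field $\k$ is algebraically closed, of any characteristic. We write $(m)_q=1+q+\dots+q^{m-1}$. The antipode is denoted by $\cS$ and the augmentation ideal of $A$ by $A^+$. An algebra has \emph{subexponential growth} if $\lim_n(\dim W^n)^{1/n}=1$ for each finite-dimensional subspace $W\ni 1$. Our reference for braided Hopf algebras is \cite{HS}.

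A scalar that is not a root of unity has nonzero image in the $\mathbb Q$-vector space $\k^\times\ot_\Z\mathbb Q$. So, given finitely many such scalars, there is a homomorphism $\nu:\k^\times\to\mathbb Q$ that vanishes at none of them. The letter $\nu$ always stands for such a map.

\subsection{Nichols algebras and pointed Hopf algebras}

\subsubsection{Generic braidings}\label{subsec:generic}
Let $G$ be a group and $\yd{G}$ the category of Yetter--Drinfeld modules over $\k G$. For $M=\bigoplus_g M_g\in\yd{G}$, let $\vartheta_M$ be the automorphism of $M$ that acts on $M_g$ by $g$. It is natural in $M$. We say that $V\in\yd{G}$ is \emph{generic} if $\dim V<\infty$ and no eigenvalue of $\vartheta_V$ is a root of unity.

We say that $V$ is of \emph{diagonal type} if it has a basis $x_i\in V_{g_i}$, $1\le i\le\theta$, with $g_i\cdot x_j=q_{ij}x_j$. Then $G_0=\langle g_1,\dots,g_\theta\rangle$ is abelian and acts on $x_j$ by a character $\chi_j$. In this case $V$ is generic when no $q_{ii}$ is a root of unity, which is the definition in \cite{AS2}.

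Such a generic $V$ is of \emph{Cartan type} if $q_{ij}q_{ji}=q_{ii}^{c_{ij}}$, with $c_{ii}=2$ and $c_{ij}\in\Z_{\le0}$ for $i\ne j$. Choose $\nu$ with $d_i:=\nu(q_{ii})\neq0$ for all $i$. Then $d_ic_{ij}=d_jc_{ji}$. Thus $C=(c_{ij})$ is a symmetrizable generalized Cartan matrix. We write $i\sim j$ if $i$ and $j$ are in the same connected component of $C$, and then $d_i$ and $d_j$ have the same sign. We say that $V$ is \emph{of finite or affine type} if it is of Cartan type and each component of $C$ is finite or affine. The quantum Serre elements
$$ s_{ij}=(\ad_c x_i)^{1-c_{ij}}(x_j),\qquad i\neq j, $$
are primitive in $T(V)$ by \cite[Lemma A.1]{AS1}.

\subsubsection{Pre- and post-Nichols algebras}
Let $\B(V)$ be the Nichols algebra of $V$. A connected graded Hopf algebra in $\yd{G}$ with $V$ in degree one is a \emph{pre-Nichols algebra} if it is generated by $V$. It is a \emph{post-Nichols algebra} if $V$ is its space of primitive elements. Let $R$ be a post-Nichols algebra, with $\dim V<\infty$. The iterated coproduct embeds $R(n)$ into $V^{\ot n}$, and $V$ generates $\B(V)\subseteq R$. The graded dual $R^*$ is a pre-Nichols algebra of $V^*$, and $R=\B(V)$ if and only if $R^*=\B(V^*)$.

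Let $H$ be a pointed Hopf algebra with group of group-likes $G$ and coradical filtration $(H_n)$. Then $\gr H=R\#\k G$, where $R$ is a post-Nichols algebra. We call $R$ the \emph{diagram} of $H$ and $V=R(1)$ its \emph{infinitesimal braiding}.

\subsection{Independent pairs}
A pair $(a,b)$ in a ring $A$ is \emph{independent} if $ax+by=0$ implies $x=y=0$. A connected graded algebra is \emph{large} if it has an independent pair of homogeneous elements of positive degree.

\begin{lem}\label{lem:pairs}
\emph{(a)} If $A$ is a free left module over a subalgebra $A'$, then an independent pair of $A'$ is independent in $A$.

\emph{(b)} Let $A$ have an increasing exhaustive, or a decreasing separated, $\N_0$-filtration. If the leading terms of $a,b$ are independent in $\gr A$, then $(a,b)$ is independent.

\emph{(c)} An independent pair in $A^+$ generates a free algebra.
\end{lem}
\pf
For (a), expand $x$ and $y$ in a basis of $A$ over $A'$. For (b), take leading terms in $ax+by=0$. For (c), let $p$ be a nonzero noncommutative polynomial of least degree with $p(a,b)=0$. The augmentation shows that $p=Xp_1+Yp_2$. Then $p_1(a,b)=p_2(a,b)=0$, a contradiction.
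\epf

The next fact is standard, cf. \cite[Section 6.3]{HS}. We recall the argument because we shall repeat it.

\begin{lem}\label{lem:coideal}
Let $S$ be a connected $\N_0^\theta$-graded Hopf algebra in $\yd{G}$. Let $A$ be a graded subalgebra in $\yd{G}$ with $\Delta(A)\subseteq S\ot A$. Let $\pi:S\to Q=S/A^+S$ be the quotient coalgebra and $\rho=(\id\ot\pi)\Delta$. Then $S\simeq A\ot Q$ as graded left $A$-modules and right $Q$-comodules. In particular $A=\{x:\rho(x)=x\ot1\}$, and $S$ is large if $A$ is large.
\end{lem}
\pf
Let $\sigma$ be a graded linear section of $\pi$. The map $A\ot Q\to S$, $a\ot z\mapsto a\sigma(z)$, is surjective by induction on the degree. We have $\rho(as)=(a\ot1)\rho(s)$. Thus $\rho(a\sigma(z))$ is $a\ot z$ plus terms whose second factor has lower degree, and the map is injective. Define $\phi:S\to A$ by $\phi(a\sigma(z))=\varepsilon(z)a$. Then $(\phi\ot\id)\rho:S\to A\ot Q$ is $A$-linear and $Q$-colinear, and it is bijective by the same triangularity.
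\epf

\subsection{Hilbert series}

\subsubsection{Graded Hopf algebras and their modules}\label{subsec:graded}
Let $\alpha_1,\dots,\alpha_\theta$ be the canonical basis of $\Z^\theta$. Let $\chi$ be a bicharacter of $\Z^\theta$ and $q_{ij}=\chi(\alpha_i,\alpha_j)$. We write $\Gamma=\{g_\alpha\}$ for a multiplicative copy of $\Z^\theta$. An $\N_0^\theta$-graded vector space $M$ is an object of $\yd{\Gamma}$, where $M_\beta$ has degree $g_\beta$ and $g_\alpha$ acts on it by $\chi(\alpha,\beta)$. A \emph{$\chi$-graded Hopf algebra} is a connected graded Hopf algebra $S$ among these objects, with finite-dimensional components. If $S$ is generated by elements $x_i\ne0$ of degree $\alpha_i$, we call it a $\chi$-graded pre-Nichols algebra.

The Hilbert series $\cH_S=\sum_\alpha\dim S_\alpha\,t^\alpha$ can be written uniquely as
$$ \cH_S=\prod_{\alpha\neq0}(1-t^\alpha)^{-m_\alpha},\qquad m_\alpha=m_\alpha(S)\in\Z. $$

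Let $L=S\#\k\Gamma$. A \emph{graded module over $S$} will mean an $\N_0^\theta$-graded $M\in\yd{L}$, with finite-dimensional components and the above action of $\Gamma$, such that
$$ S_\gamma M_\beta\subseteq M_{\beta+\gamma},\qquad \delta(M_\beta)\subseteq\bigoplus_\gamma S_\gamma\, g_{\beta-\gamma}\ot M_{\beta-\gamma}. $$
A nonzero $v\in M_\beta$ is a \emph{lowest vector} if $\delta(v)=g_\beta\ot v$. Every nonzero homogeneous vector of least total degree is lowest. The induced module $M(\beta)=L\ot_{\k\Gamma}\k v_\beta$, with coaction $hv_\beta\mapsto h_{(1)}g_\beta\cS(h_{(3)})\ot h_{(2)}v_\beta$, is a graded module with Hilbert series $t^\beta\cH_S$. A lowest vector $v\in M_\beta$ gives a morphism $M(\beta)\to M$, $v_\beta\mapsto v$.

\begin{lem}\label{lem:casimir}
Let $S$ be a $\chi$-graded pre-Nichols algebra and $\beta=\sum_i n_i\alpha_i$. If $t^\beta$ occurs in $1/\cH_S$, then $\chi(\beta,\beta)=\prod_i q_{ii}^{n_i}$.
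\end{lem}
\pf
Set $p(\beta)=\prod_iq_{ii}^{n_i}$. On a graded module $M$ define $u(v)=\cS(v_{(-1)})v_{(0)}$. The Yetter--Drinfeld condition gives $u(hv)=\cS^2(h)u(v)$ for $h\in L$. In $L$ we have $\cS^2(x_i)=q_{ii}^{-1}x_i$, so $\cS^2$ acts on $S_\gamma$ by $p(\gamma)^{-1}$. Hence the operator $\Omega$ that equals $p(\beta)u$ on $M_\beta$ is $L$-linear and natural in $M$. It multiplies a lowest vector of degree $\beta$ by $p(\beta)\chi(\beta,\beta)^{-1}$.

Let $M\ne0$ be a graded module on which $\Omega=\id$. Take a homogeneous basis of its part of least total degree $d$, with degrees $\beta_1,\dots,\beta_r$. Then $p(\beta_j)=\chi(\beta_j,\beta_j)$, so $\Omega=\id$ on $M(\beta_j)$. The kernel and the cokernel of $\bigoplus_jM(\beta_j)\to M$ again have $\Omega=\id$, and they live in total degrees greater than $d$. By iteration, $\cH_M/\cH_S$ only involves monomials $t^\beta$ with $p(\beta)=\chi(\beta,\beta)$. Now take $M=\k$.
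\epf

\subsubsection{Strings}\label{subsec:strings}
Let $S$ be a $\chi$-graded pre-Nichols algebra and fix $i$ such that $q_{ii}$ is not a root of unity. Then $\k[x_i]$ is a polynomial ring, and it is both a Hopf subalgebra and a quotient of $S$. By Radford's theorem, the algebra $K_i$ of coinvariants of $S\to\k[x_i]$ is a graded module over $\k[x_i]$, with the adjoint action, and $S\simeq K_i\ot\k[x_i]$. Thus
$$ 1/\cH_S=(1-t_i)/\cH_{K_i}. $$
The $x_j$, $j\neq i$, are lowest vectors of $K_i$. The elements $(\ad_cx_i)^m(x_j)$, $j\ne i$, $m\ge0$, generate the algebra $K_i$, because the subalgebra $K'\subseteq K_i$ that they generate satisfies $K'\k[x_i]=S$.

\begin{lem}\label{lem:string}
Let $v$ be a lowest vector of degree $\beta$ in a graded module over $\k[x_i]$. If $x_i^nv\neq0=x_i^{n+1}v$, then $q_{ii}^n\,\chi(\alpha_i,\beta)\chi(\beta,\alpha_i)=1$.
\end{lem}
\pf
Put $x=x_i$, $q=q_{ii}$ and $r=\chi(\alpha_i,\beta)\chi(\beta,\alpha_i)$. By the Yetter--Drinfeld condition, the term of $\delta(x^mv)$ that is linear in $x$ is $e_m\,xg_{\beta+(m-1)\alpha_i}\ot x^{m-1}v$, where $e_0=0$ and $e_m=1+qe_{m-1}-q^{2m-2}r$. Hence $e_m=(m)_q(1-q^{m-1}r)$. The hypothesis gives $e_{n+1}=0$.
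\epf

\subsubsection{Cartan type}
For the symmetric one-parameter braidings the following result is in \cite[Chapter 33]{L}. See \cite{ARS} for Casimir operators with several parameters. We need it for all generic braidings and all fields, so we include the proof.

\begin{theorem}\label{thm:cartan}
Let $V$ be generic of Cartan type, with matrix $C$. Then $\B(V)$ is presented by the relations $s_{ij}=0$, $i\ne j$. Moreover $m_\alpha(\B(V))=\mult\alpha$, the multiplicity of $\alpha$ as a root of the Kac--Moody algebra of $C$.
\end{theorem}
\pf
The algebra $\B(V)$ is the braided tensor product of the Nichols algebras of the components \cite[Thm. 2.2]{G}. So we may assume that $C$ is connected. Let $S$ be $\B(V)$ or $T(V)/\langle s_{ij}\rangle$, and write $1/\cH_S=\sum_\beta F_\beta t^\beta$. For $\beta=\sum_jn_j\alpha_j$ put $\beta(i)=\sum_jc_{ij}n_j$ and $s_i\beta=\beta-\beta(i)\alpha_i$. Then
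\begin{equation}\label{eq:form}
\chi(\alpha_i,\beta)\chi(\beta,\alpha_i)=q_{ii}^{\beta(i)},\qquad 2\nu(\chi(\beta,\beta))=\sum_in_id_i\,\beta(i).
\end{equation}

Fix $i$. By the Serre relations, $K_i$ is generated by finitely many elements, each involving some $x_j$ with $j\neq i$. Fixing the degrees in the $x_j$, $j\ne i$, thus splits $K_i$ into finite-dimensional graded modules over $\k[x_i]$. In such a module, a lowest vector of degree $\beta$ generates a submodule with Hilbert series $t^\beta(1+t_i+\dots+t_i^{-\beta(i)})$, by Lemma \ref{lem:string}. This polynomial is $s_i$-invariant. By induction on the dimension, $\cH_{K_i}$ is $s_i$-invariant. From \ref{subsec:strings} we get
$$ F_{s_i\beta+\alpha_i}=-F_\beta,\qquad\beta\in\Z^\theta. $$
The maps $\beta\mapsto s_i\beta+\alpha_i$ generate the action $\beta\mapsto w(\beta-\varrho)+\varrho$ of the Weyl group, where $\varrho$ is a Weyl vector.

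Take an orbit contained in the support of $F$, and let $\beta\in\N_0^\theta$ have least height in it. Then $\beta(i)\le1$ for all $i$. By Lemma \ref{lem:casimir} and \eqref{eq:form}, $\sum_in_id_i(\beta(i)-2)=0$. The $d_i$ have the same sign, so $\beta=0$. Therefore
$$ 1/\cH_S=\sum_w(-1)^{\ell(w)}t^{\varrho-w\varrho}=\prod_{\alpha>0}(1-t^\alpha)^{\mult\alpha}, $$
where the last equality is the denominator identity \cite[(10.4.4)]{K}. Both choices of $S$ have the same Hilbert series, so they coincide.
\epf

\section{The alternative}

In this Section we look for conditions that make a braided Hopf algebra large. We then show that a post-Nichols algebra of a generic $V$ satisfies one of them, unless $V$ is of finite or affine type and the algebra is $\B(V)$. The first Lemma is a form of the invariance of primitive elements under the full twist, cf. \cite{F}.

\begin{lem}\label{lem:free}
Let $S$ be a Hopf algebra in $\yd{G}$ and $M$ a subobject of primitive elements. Assume that, for all $n\ge2$, the operator $\vartheta_{M^{\ot n}}(\vartheta_M^{-1})^{\ot n}$ has no nonzero fixed vector. Then $T(M)\to S$ is injective.
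\end{lem}
\pf
Let $w\in(M^{\ot n})_g$ be primitive in $T(M)$. In $T(M)\#\k G$ we have $\cS^2(w)=g^{-1}wg=\vartheta_{M^{\ot n}}^{-1}(w)$. Also $\cS^2$ is an algebra map equal to $\vartheta_M^{-1}$ on $M$, so $\cS^2(w)=(\vartheta_M^{-1})^{\ot n}(w)$. Hence $w=0$ if $n\ge2$. Thus the coalgebra map $T(M)\to S$ is injective on the primitive elements, and so it is injective.
\epf

\begin{pro}\label{pro:ray}
Let $S$ be a $\chi$-graded Hopf algebra and let $\beta\in\N_0^\theta$ be indivisible. If $\chi(\beta,\beta)$ is not a root of unity and $\sum_{n\ge1}|m_{n\beta}(S)|\ge2$, then $S$ is large.
\end{pro}
\pf
Choose an additive map $f:\Z^\theta\to\mathbb R$ with kernel $\Z\beta$. Put
$$ S^{\ge0}=\bigoplus_{f(\alpha)\ge0}S_\alpha,\qquad A=\{x\in S:\Delta(x)\in S\ot S^{\ge0}\},\qquad A_0=\bigoplus_{n\ge0}A_{n\beta}. $$
Then $A\subseteq S^{\ge0}$ is a graded subalgebra, and $\Delta(A)\subseteq S\ot A$ by coassociativity. We use the notation of Lemma \ref{lem:coideal}.
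\smallskip

\textbf{\emph{Step I:}} $\cH_{A_0}=\prod_{n\geq1}(1-t^{n\beta})^{-m_{n\beta}(S)}$.

We claim that $Q_\alpha=0$ whenever $\alpha\ne0$ and $f(\alpha)\ge0$. Otherwise take such an $\alpha$ of least height, and $0\neq z\in Q_\alpha$. If $\alpha$ is a sum of two nonzero degrees, then $f\ge0$ on one of them. So $z$ is primitive. By Lemma \ref{lem:coideal} there is $x\in S_\alpha$ with $\rho(x)=x\ot1+1\ot z$. By coassociativity, $y=\Delta(x)-1\ot x$ satisfies $(\id\ot\rho)(y)=y\ot1$, so $y\in S\ot A$. As $f(\alpha)\ge0$, it follows that $x\in A$. Then $z=0$, which proves the claim.

Now $\cH_S=(\cH_A/\cH_{A_0})\,\cH_{A_0}\,\cH_Q$. The nonconstant monomials of these three factors have $f>0$, $f=0$ and $f<0$, respectively. The uniqueness of the exponents $m_\alpha$ gives the formula.
\smallskip

\textbf{\emph{Step II:}} $A_0$ is a $\chi$-graded Hopf algebra and $A$ is a free left $A_0$-module.

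The graded projection $p:A\to A_0$ is an algebra map. Hence so is $\rho_0=(\id\ot p)\Delta$, from $A$ to the braided tensor product $S\ot A_0$. For $x\in A$, the component of $(\Delta\ot\id)\Delta(x)$ in $S_{\gamma_1}\ot S_{\gamma_2}\ot S_{\gamma_3}$ vanishes if $f(\gamma_2+\gamma_3)<0$. Taking $f(\gamma_3)=0$, we see that $\rho_0(A)\subseteq A\ot A_0$. Thus $\rho_0$ restricts to a coproduct on $A_0$. It makes $A_0$ a connected graded bialgebra, hence a Hopf algebra.

Let $\pi_0:A\to N=A/A_0^+A$, and let $\sigma$ be a graded section. The map $A_0\ot N\to A$, $a\ot z\mapsto a\sigma(z)$, is surjective. For homogeneous $a$ and $z$, the element $(\pi_0\ot\id)\rho_0(a\sigma(z))$ is $\chi(\deg a,\deg z)\,z\ot a$ plus terms whose first factor has lower degree. So the map is injective.
\smallskip

\textbf{\emph{Step III:}} $A_0$ is large.

Let $P$ be the space of primitive elements of $A_0$ and $q=\chi(\beta,\beta)$. On a tensor product of $r\ge2$ elements of $P$, of degrees $n_1\beta,\dots,n_r\beta$, the operator of Lemma \ref{lem:free} acts by $q^{(\sum n_k)^2-\sum n_k^2}\ne1$. So $T(P)$ is a Hopf subalgebra of $A_0$. On the other hand, the connected coalgebra $A_0$ embeds, preserving degrees, in the tensor coalgebra of $P$. Hence $A_0=T(P)$. If $\dim P\le1$, then Step I gives $\sum_n|m_{n\beta}(S)|\le1$. So $\dim P\ge2$, and two linearly independent homogeneous elements of $P$ form an independent pair of $A_0$.
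\smallskip

By Step II and Lemmata \ref{lem:pairs} (a) and \ref{lem:coideal}, this pair is independent in $S$.
\epf

The next Lemma strengthens Rosso's observation \cite{R} that an infinite string forces infinite Gelfand--Kirillov dimension. There is no condition on $q_{22}$.

\begin{lem}\label{lem:ranktwo}
Let $S$ be a $\chi$-graded pre-Nichols algebra with $\theta=2$. If $q_{11}$ is not a root of unity and $q_{11}^nq_{12}q_{21}\ne1$ for all $n\ge0$, then $S$ is large.
\end{lem}
\pf
By Lemma \ref{lem:string}, $(\ad_cx_1)^n(x_2)\neq0$ for all $n$. These elements form a basis of the part of $K_1$ that has degree one in $x_2$. Hence, modulo $t_2^3$,
$$ 1/\cH_{K_1}\equiv\prod_{n\ge0}(1-t_1^nt_2)\prod_{n\ge0}(1-t_1^nt_2^2)^{m_{(n,2)}}. $$
Let $F(t_1)$ be the coefficient of $t_2^2$ in $1/\cH_S=(1-t_1)/\cH_{K_1}$. There are $\lceil n/2\rceil$ ways to write $n=k+l$ with $0\le k<l$. Therefore
$$ \frac{F(t_1)}{1-t_1}=\sum_{n\ge0}\big(\lceil n/2\rceil-m_{(n,2)}\big)t_1^n. $$
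Choose $\nu$ with $\nu(q_{11})\neq0$. For $\gamma=(n,2)$, the number $\nu(\chi(\gamma,\gamma))$ is a polynomial of degree two in $n$, while $\nu(q_{11}^nq_{22}^2)$ is linear in $n$. By Lemma \ref{lem:casimir}, $F$ is a polynomial. So, for large $n$, we have $m_{(n,2)}=\lceil n/2\rceil-F(1)\ge2$ and $\chi(\gamma,\gamma)$ is not a root of unity. Proposition \ref{pro:ray} applies to the ray of $\gamma$.
\epf

From now on $G$ is any group, $V\in\yd{G}$ is generic and $R$ is a post-Nichols algebra of $V$. Let $G_0$ be the subgroup generated by $\supp V$. Since $R(n)\subseteq V^{\ot n}$, we may view $R$ as a Hopf algebra in $\yd{G_0}$.

\begin{lem}\label{lem:diagonal}
If $R$ is not large, then $V$ is of diagonal type.
\end{lem}
\pf
The center $Z$ of $G_0$ is the kernel of the action by conjugation on the finite set $\supp V$. So it has finite index $e$. We decompose $V$ in $\yd{G_0}$, first according to the conjugacy classes of $G_0$ and then into generalized eigenspaces of $Z$. Let $M\neq0$ be one of the summands and let $X$ be its conjugacy class. Choose $\nu$ nonzero at an eigenvalue of $\vartheta_M$.

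For $g\in G_0$, the element $g^e\in Z$ has a single eigenvalue on $M$. So $\nu$ takes the same value at all the eigenvalues of $g$ on $M$, namely
$$ \lambda(g)=\nu(\det g|_M)/\dim M. $$
The map $\lambda$ is a homomorphism. It is therefore constant on $X$, with some value $d$, and $d\ne0$ by the choice of $\nu$.

If $(M^{\ot n})_g\ne0$, then $g$ is a product of $n$ elements of $X$, so $\lambda(g)=nd$. Thus $\nu$ equals $n^2d$ at all the eigenvalues of $\vartheta_{M^{\ot n}}$. It equals $nd$ at those of $\vartheta_M^{\ot n}$. These two operators commute, so Lemma \ref{lem:free} gives $T(M)\subseteq R$. If $\dim M\ge2$, then $R$ is large by Lemma \ref{lem:coideal}. Hence all the summands are one-dimensional.
\epf

\begin{lem}\label{lem:affine}
If $R$ is not large, then $V$ is of finite or affine type.
\end{lem}
\pf
By Lemma \ref{lem:diagonal}, $V$ is of diagonal type. Any subset of the $x_i$ generates a Nichols algebra in $R$, which is not large by Lemma \ref{lem:coideal}. Applying Lemma \ref{lem:ranktwo} to each ordered pair $x_i,x_j$, we see that $V$ is of Cartan type.

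Suppose that $C$ has a component of indefinite type. By \cite[Thm. 5.6 (c), Prop. 5.5]{K}, this component has a positive root $\alpha$ such that $2\alpha$ is also a root and $\alpha(i)<0$ for all its vertices $i$. By \eqref{eq:form}, $\chi(\alpha,\alpha)$ is not a root of unity. By Theorem \ref{thm:cartan}, $m_\alpha\ge1$ and $m_{2\alpha}\ge1$. Then $\B(V)$ is large by Proposition \ref{pro:ray}, a contradiction.
\epf

\begin{pro}\label{pro:generation}
If $V$ is of Cartan type and $R\neq\B(V)$, then $R$ is large.
\end{pro}
\pf
The module $V^*$ is generic of Cartan type with the same matrix, and $R^*\ne\B(V^*)$. By Theorem \ref{thm:cartan}, some Serre element $s_{ij}$ of $T(V^*)$ has nonzero image $\xi\in R^*$. Put $m=-c_{ij}$ and $J=R^+$. As $\xi$ is primitive, it vanishes on $J^2$. The group $G_0$ acts diagonally on $R(n)\subseteq V^{\ot n}$. So there is $w\in R(m+2)\setminus J^2$ of degree $g_i^{m+1}g_j$, on which $G_0$ acts by $\chi_i^{m+1}\chi_j$.

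Consider the Hopf algebra $\widetilde R=\bigoplus_nJ^n/J^{n+1}$ in $\yd{G_0}$. It is bigraded, by $n$ and by the degree of $R$. The classes $y_1$ of $x_i$ and $y_2$ of $w$ in $J/J^2$ are nonzero and primitive. Their bidegrees $(1,1)$ and $(1,m+2)$ are linearly independent. Hence they generate an $\N_0^2$-graded pre-Nichols algebra $S\subseteq\widetilde R$. Its braiding matrix $(Q_{kl})$ satisfies
$$ Q_{11}=q_{ii},\qquad Q_{12}Q_{21}=q_{ii}^{2(m+1)}q_{ij}q_{ji}=q_{ii}^{m+2}. $$
By Lemma \ref{lem:ranktwo}, $S$ has an independent pair of bihomogeneous elements of positive degree. This pair is independent in $\widetilde R$ by Lemma \ref{lem:coideal}. We lift it to homogeneous elements of $R$. The $J$-adic filtration is separated, so the lifts are independent by Lemma \ref{lem:pairs} (b).
\epf

We can now state the alternative, first for diagrams and then for pointed Hopf algebras.

\begin{theorem}\label{thm:post}
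Let $R$ be a post-Nichols algebra of a generic $V\in\yd{G}$. Exactly one of the following holds:
\begin{itemize}
\item $R$ is large,
\item $V$ is of finite or affine type and $R=\B(V)$.
\end{itemize}
In the second case, let $h(n)=\sum_{k\le n}\dim R(k)$. Then $h$ has polynomial growth if all the components are finite. Otherwise $e^{c\sqrt n}\le h(n)\le e^{c'\sqrt n}$ for some $c,c'>0$ and all large $n$.
\end{theorem}
\pf
If $R$ is not large, then Lemma \ref{lem:affine} and Proposition \ref{pro:generation} show that we are in the second case. In that case $\cH_R$ is given by Theorem \ref{thm:cartan}. A finite component has finitely many roots. In an affine component, the sum of the multiplicities of the roots of a given height is bounded, and all the positive multiples of the null root are roots \cite[Thm. 5.6, Prop. 6.3, Cors. 7.4 and 8.3]{K}. The estimates follow by comparison with powers of the generating series of partitions. In particular $R$ has no free subalgebra on two generators, so it is not large.
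\epf

\begin{theorem}\label{thm:main}
Let $H$ be a pointed Hopf algebra whose infinitesimal braiding $V$ is generic. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $H$ has an independent pair that generates a free subalgebra.
\item[(b)] $V$ is of finite or affine type, $\gr H=\B(V)\#\k G$, and $H$ is generated by group-like and skew-primitive elements.
\end{enumerate}
\end{theorem}
\pf
If the diagram $R$ is not large, then (b) holds by Theorem \ref{thm:post}. Otherwise take a homogeneous independent pair of positive degree in $R$. It is independent in $\gr H=R\#\k G$, which is a free left $R$-module. Lift it to $H^+$ and apply Lemma \ref{lem:pairs} (b) and (c).
\epf

\section{Liftings and growth}

Let $H$ be a pointed Hopf algebra with group $G$, diagram $R$ and generic infinitesimal braiding $V$. We first describe the Hopf algebras in case (b) of Theorem \ref{thm:main}. Then we show that, under a condition on $G$ alone, this case is detected by growth.

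For $g\in G$ let $\cP_g=\{a\in H:\Delta(a)=a\ot1+g\ot a\}$. By the Taft--Wilson theorem, $\cP_g/\k(1-g)\simeq V_g$. Conjugation by $g$ fixes $1-g$ and does not have the eigenvalue $1$ on $V_g$. So $\k(1-g)$ has a unique $g$-stable complement in $\cP_g$. These complements give a $G$-linear lifting $\iota:V\to H_1$ with $\iota(V_g)\subseteq\cP_g$. It extends to a Hopf algebra map $\iota:T(V)\#\k G\to H$. When $V$ is of diagonal type we put $a_i=\iota(x_i)$.

The comparison of degrees in the next proof is the one in \cite[Thm. 5.2]{AS2} and \cite[Section 3]{AG1}.

\begin{pro}\label{pro:lifting}
Assume that $V$ is of Cartan type. There are $\lambda_{ij}\in\k$ such that the subalgebra generated by $H_1$ is presented by the generators $\k G$ and $\iota(V)$ and the relations
\begin{align}
g\,\iota(v)\,g^{-1}&=\iota(g\cdot v), && g\in G,\ v\in V,\label{eq:action}\\
(\ad a_i)^{1-c_{ij}}(a_j)&=0, && i\ne j,\ i\sim j,\label{eq:serre}\\
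a_ia_j-q_{ij}a_ja_i&=\lambda_{ij}(1-g_ig_j), && i\not\sim j.\label{eq:linking}
\end{align}
This subalgebra is $H$ if and only if $R=\B(V)$.
\end{pro}
\pf
Fix $i\neq j$. Put $m=-c_{ij}$, $g=g_i^{m+1}g_j$ and $\eta=\chi_i^{m+1}\chi_j$. Then $s=\iota(s_{ij})$ lies in $\cP_g$, and $G_0$ acts on it by $\eta$.

Suppose that $s\notin\k(1-g)$. Then $(g,\eta)=(g_l,\chi_l)$ for some $l$, and
$$ q_{ii}^{c_{il}}=\eta(g_i)\chi_i(g)=q_{ii}^{m+2}. $$
So $c_{il}=m+2$, which forces $l=i$ and $m=0$. Then $g_j=1$, contradicting $q_{jj}\neq1$.

Thus $s\in\k(1-g)$. If $s\ne0$, then $\eta$ is trivial on $G_0$, so $1=\eta(g)=q_{ii}^{m+1}q_{jj}$. Hence $d_i$ and $d_j$ have opposite signs, and $i\not\sim j$. This proves \eqref{eq:serre} and \eqref{eq:linking}.

Let $U$ be the algebra with the stated presentation, filtered by the degree in the $a_i$. By Theorem \ref{thm:cartan} there is a surjection $\B(V)\#\k G\to\gr U$. Its composition with $\gr U\to\gr H$ is the inclusion. So $U\to H$ is injective, and it is surjective exactly when $R=\B(V)$.
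\epf

A ring $A$ satisfies the \emph{strong rank condition} if there is no injective map of right modules $A^{r+1}\to A^r$, $r\ge1$. For a domain this is equivalent to the right Ore condition.

\begin{theorem}\label{thm:rank}
The algebra $H$ satisfies the strong rank condition if and only if $\k G$ does, $V$ is of finite or affine type and $R=\B(V)$.
\end{theorem}
\pf
Assume that $H$ satisfies the condition. Then it has no independent pair, so Theorem \ref{thm:main} (b) holds. The condition passes to $\k G$ because $H$ is a free left $\k G$-module.

Conversely, let $h$ be as in Theorem \ref{thm:post}. Each $H_n$ is a free right $\k G$-module of rank $h(n)$. Suppose that $H^{r+1}\to H^r$ is injective, and take $d\ge1$ such that its matrix has entries in $H_d$. It restricts to injective $\k G$-linear maps $H_n^{r+1}\to H_{n+d}^r$. So $(r+1)h(n)\le r\,h(n+d)$ for all $n$, and $h$ grows exponentially. This contradicts Theorem \ref{thm:post}.
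\epf

\begin{theorem}\label{thm:growth}
Assume that $\k G$ has subexponential growth, for instance that $G$ is abelian. The following are equivalent:
\begin{enumerate}
\item[(i)] $H$ has no free subalgebra on two generators.
\item[(ii)] $H$ has subexponential growth.
\item[(iii)] $H$ satisfies the strong rank condition.
\item[(iv)] $V$ is of finite or affine type and $H$ is generated by group-like and skew-primitive elements.
\end{enumerate}
If they hold, then $H$ is presented by \eqref{eq:action}, \eqref{eq:serre} and \eqref{eq:linking}. Moreover:
\begin{itemize}
\item If $G$ is finitely generated abelian and \emph{(iv)} holds, then the growth of $H$ is polynomial when all the components are finite. Otherwise it is equivalent to $e^{\sqrt n}$.
\item If $G$ is abelian, then $H$ is an Ore domain if and only if $G$ is torsion-free and \emph{(iv)} holds.
\end{itemize}
\end{theorem}
\pf
Each of (i) and (iii) implies (iv), by Theorem \ref{thm:main}. Clearly (ii) implies (i). Also (ii) implies (iii), by the count in the proof of Theorem \ref{thm:rank}. In that count one replaces $\k G$ by $\k$ and $H_n$ by $W^n$, where $W$ is spanned by $1$ and the entries of the matrix.

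Assume (iv). By Proposition \ref{pro:lifting}, $H$ has the stated presentation and $R=\B(V)$. Let $X\subseteq G$ be a finite set containing $1$ and the $g_i$, and let $W=\k X+\iota(V)$. Every finite-dimensional subspace of $H$ lies in a power of some such $W$. Let $E_k\subseteq V^{\ot k}$ be a complement of the ideal of Serre relations. By \eqref{eq:action} we can move the group elements to the right. By \eqref{eq:serre} and \eqref{eq:linking}, a word of length $k$ in the $a_i$ lies in $\iota(E_k)+\iota(V^{\ot(k-2)})\,\k X^2$. By induction, $W^n\subseteq\sum_{k\le n}\iota(E_k)\,\k X^{n-k}$. Therefore
$$ h(n)\le\dim W^n\le h(n)\,|X^n|. $$
Now Theorem \ref{thm:post} gives (ii) and the statement on the rate of growth.

Let $G$ be abelian. If $H$ is an Ore domain, then $G$ is torsion-free and (iii) holds. For the converse it is enough to show that $H$ is a domain, since the antipode exchanges the left and right Ore conditions. As $G$ is orderable, $\gr H$ and $H$ are domains if $\B(V)$ is one.

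To see that it is, we use Feigin's homomorphisms. For a word $\mathbf i=(i_1,\dots,i_r)$, the iterated coproduct followed by the projections gives an algebra map
$$ \Psi_{\mathbf i}:\B(V)\to\k[x_{i_1}]\ot\dots\ot\k[x_{i_r}]. $$
The target is a quantum affine space, hence a domain. Let $x,y\in\B(V)$ be nonzero and homogeneous of positive degree. Since $\B(V)(n)$ embeds in $V^{\ot n}$, there are words with $\Psi_{\mathbf i}(x)\ne0$ and $\Psi_{\mathbf j}(y)\ne0$. Applying counits, we see that the map $\Psi_{\mathbf{ij}}$ of the concatenated word kills neither $x$ nor $y$. So $xy\ne0$.
\epf

\begin{rem}
We record two complements that were not used above. The algebra $\k G$ satisfies the strong rank condition exactly when $G$ is amenable \cite{B}, so Theorem \ref{thm:rank} extends that criterion from group algebras to generic pointed Hopf algebras. For abelian $G$, the Hopf algebras with relations \eqref{eq:action}--\eqref{eq:linking} are the algebras $U(\mathcal D,\lambda)$ of \cite{AS2, ARS}, and they can be constructed by cocycle deformation \cite{M}. The quantum affine algebras are obtained by linking two copies of an affine diagram.
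\end{rem}

\end{document}
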